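# Exact defect formulas for forward iteration in the unit disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus, Moucha and Roth proved that a nonconstant limit of forward iterates $f_n\circ\dots\circ f_1$ is an indestructible (respectively, maximal) Blaschke product if and only if every $f_n$ is. We show that these theorems are the vanishing cases of two identities valid for arbitrary holomorphic self-maps of the disk. The identities compute how far the limit is from being indestructible and from being maximal. The second rests on a chain rule and a defect relation for an extension of the singular factor of $f'$ to all self-maps. As an application, we show that the Frostman exceptional sets of inner functions are exactly the $F_\sigma$ sets of logarithmic capacity zero.

## 1. Introduction

Let $\mathcal H$ be the set of **nonconstant** holomorphic self-maps of the unit disk $\mathbb D$, and let $\mathbb T=\partial\mathbb D$. Put
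$$T_a(z)=\frac{a-z}{1-\bar az},\qquad G(z,a)=-\log|T_a(z)|,\qquad \lambda(z)=\frac1{1-|z|^2},\qquad \lambda_f=\frac{|f'|}{1-|f|^2}.$$
Let $\mathcal C(f)$ be the multiset of critical points of $f$. Sums over critical points or over preimages always count multiplicity.

The *exceptional set* $E(f)$ consists of those $a\in\mathbb D$ for which $T_a\circ f$ is not a Blaschke product. If $f$ is not inner, then $E(f)=\mathbb D$. If $f$ is inner, Frostman's theorem [Ga, Ch. II, Thm. 6.4] says that $E(f)$ is polar, that is, has logarithmic capacity zero. The map $f$ is an *indestructible Blaschke product* if $E(f)=\emptyset$.

We use two classical facts of Nehari and Heins; see [H2] and [KR1].

* **(M1)** For each $f\in\mathcal H$ there is $M_f\in\mathcal H$ with $\mathcal C(M_f)=\mathcal C(f)$ such that $\lambda_g\le\lambda_{M_f}$ whenever $g\in\mathcal H$ and $\mathcal C(g)\supseteq\mathcal C(f)$. We write $\lambda_f^*=\lambda_{M_f}$.
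* **(M2)** Every finite multiset in $\mathbb D$ is the critical set of a finite Blaschke product. Every finite Blaschke product $b$ satisfies $\lambda_b=\lambda_b^*$, and $\lambda_b/\lambda\to1$ as $|z|\to1$.

The maps with $\lambda_f=\lambda_f^*$ are Blaschke products [K]. They are called *maximal Blaschke products*.

### Previous results

Our setting is the following.

> **(S)** $f_n\in\mathcal H$ for $n\ge1$, $F_0=\mathrm{id}$, and $F_n=f_n\circ\dots\circ f_1$ converges locally uniformly to $F\in\mathcal H$.

Ferreira [Fe] proved that $F$ is inner if all $f_n$ are inner, and that $F$ is a Blaschke product if all $f_n$ are indestructible. The best results I know of are those of Kraus, Moucha and Roth [KMR, Thms. 1.1 and 1.2]:

* $F$ is indestructible if and only if every $f_n$ is indestructible.
* $F$ is maximal if and only if every $f_n$ is maximal.

The corresponding statements for two factors are in [KR1], [KR2] and [KMR, Thm. 1.3].

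Once a single factor leaves the class, these theorems say only that $F$ leaves it too. They do not determine $E(F)$, decide whether $F$ is a Blaschke product, or measure its failure to be maximal. We do all three.

### Two defects

Let $f\in\mathcal H$ and $a\in\mathbb D$. Write $T_a\circ f=Bh$, where $B$ is a Blaschke product (possibly constant) and $h$ has no zeros. The **Frostman defect** is the nonnegative harmonic function $s_f(\cdot,a)=-\log|h|$. Thus
$$G(f(z),a)=\sum_{f(w)=a}G(z,w)+s_f(z,a). \tag{1}$$
It is positive everywhere if $a\in E(f)$ and vanishes identically otherwise. For inner $f$, it is the Poisson integral of the singular measure of $T_a\circ f$.

Next put $\delta_f=\log(\lambda_f^*/\lambda_f)\ge0$. This function is smooth on $\mathbb D$, because $M_f'/f'$ has neither zeros nor poles. Since $\Delta\log\lambda_g=4\lambda_g^2$ off $\mathcal C(g)$ for every $g\in\mathcal H$,
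$$\Delta\delta_f=4\lambda_f^2\,(e^{2\delta_f}-1)\ge0. \tag{2}$$
Define the **maximality defect** $m_f$ to be the least harmonic majorant of $\delta_f$, with $m_f\equiv+\infty$ if there is none. Then $f$ is a maximal Blaschke product if and only if $m_f\equiv0$.

### New results

Under (S), the *tails*
$$H_n=\lim_{N\to\infty}f_N\circ\dots\circ f_{n+1}$$
exist and satisfy $F=H_n\circ F_n$ (Lemma 5). The identities below hold in $[0,\infty]$.

**Theorem 1.** *Assume (S). Let $z,a\in\mathbb D$ and $z_n=F_n(z)$. Then*
$$s_F(z,a)=\sum_{n\ge1}\ \sum_{H_n(w)=a}s_{f_n}(z_{n-1},w), \tag{A}$$
$$m_F(z)=\sum_{n\ge1}\Big(m_{f_n}(z_{n-1})+\sum_{c\in\mathcal C(H_n)}s_{f_n}(z_{n-1},c)\Big). \tag{B}$$

Formula (B) rests on the following result for finite compositions.

**Theorem 2.** *For all $f,g\in\mathcal H$ we have the defect relation*
$$\sum_{a\in\mathbb D}s_f(\cdot,a)\le m_f \tag{C}$$
*and the chain rule*
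$$m_{g\circ f}=m_g\circ f+m_f+\sum_{c\in\mathcal C(g)}s_f(\cdot,c). \tag{D}$$

**Corollary 3.** *Assume (S).*

1. *$E(F)=\bigcup_{n\ge1}H_n(E(f_n))$. In particular, $F$ is a Blaschke product if and only if, for every $n$, the tail $H_n$ has no zero in $E(f_n)$.*
2. *Let $\mathcal I$ be a family of subsets of $\mathbb D$ closed under subsets, countable unions, and images and preimages by maps in $\mathcal H$. Then $E(F)\in\mathcal I$ if and only if $E(f_n)\in\mathcal I$ for all $n$.*
3. *$m_F\ge\sum_n m_{f_n}\circ F_{n-1}$, with equality if all $f_n$ are indestructible.*

*Proof.* Part 1 follows from (A), part 2 from part 1, and part 3 from (B). ∎

Taking $\mathcal I=\{\emptyset\}$ gives [KMR, Thm. 1.1]. Taking the polar sets gives Ferreira's theorem on inner functions and its converse. One may also take the countable sets. Part 3 and (C) give [KMR, Thm. 1.2], and (C) and (D) give [KMR, Thm. 1.3]. None of these earlier theorems is used in our proofs.

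Theorem 1 also lets us construct inner functions with prescribed exceptional sets.

**Theorem 4.** *Let $E\subset\mathbb D$.*

1. *$E=E(F)$ for some inner $F\in\mathcal H$ if and only if $E$ is an $F_\sigma$ set of logarithmic capacity zero.*
2. *$E=E(F)$ for some $F\in\mathcal H$ with $m_F<\infty$ if and only if $E$ is at most countable. In that case $F$ can be chosen so that equality holds in (C).*

In part 1, necessity is classical, and so is sufficiency for closed sets; see [MP] and the survey [Ro]. I know of no earlier proof for general $F_\sigma$ sets.

If $f$ is inner and $f'$ is in the Nevanlinna class, then $e^{-m_f}$ is the modulus of the singular factor of $f'$ (Proposition 11). For such functions, (C) is due to Ahern and Clark [AC] (see also [IK, §1.5]), and (D) corresponds to factoring $(g'\circ f)f'$. Theorem 2 needs no such hypothesis. In particular, the critical points need not satisfy the Blaschke condition. Ivrii [I] studies a different extension of the inner part of $f'$, by means of invariant subspaces of a Bergman space.

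## 2. Proof of (A)

**Lemma 5.** *Assume (S). Put $H_{n,N}=f_N\circ\dots\circ f_{n+1}$, with $H_{N,N}=\mathrm{id}$. As $N\to\infty$, the maps $H_{n,N}$ converge locally uniformly to the unique $H_n\in\mathcal H$ with $F=H_n\circ F_n$. Moreover, $H_{n-1}=H_n\circ f_n$, and $H_n\to\mathrm{id}$ locally uniformly.*

*Proof.* The first assertion is as in [KMR, §2]. Since $H_{n,N}\circ F_n\to F$, the maps $H_{n,N}$ converge on the open set $F_n(\mathbb D)$, hence on $\mathbb D$ by Vitali's theorem. The limit satisfies $F=H_n\circ F_n$, so it belongs to $\mathcal H$. The identity theorem gives uniqueness, and hence $H_{n-1}=H_n\circ f_n$.

Any subsequential limit $H$ of $(H_n)$ satisfies $H\circ F=F$. Since $F(\mathbb D)$ is open, $H=\mathrm{id}$. ∎

For $f,g\in\mathcal H$ we have the composition rule
$$s_{g\circ f}(z,a)=s_g(f(z),a)+\sum_{g(w)=a}s_f(z,w), \tag{3}$$
which goes back to Heins's work on the Lindelöf principle [H1]. To see it, suppose first that $g(f(z))\ne a$. Apply (1) to $g$ at $f(z)$, expand each $G(f(z),w)$ by (1), and compare with (1) for $g\circ f$. By Harnack's theorem the series in (3) then converges locally uniformly, so (3) holds for all $z$.

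Applying (3) successively to $H_{n-1}=H_n\circ f_n$ gives
$$s_F(z,a)=\sum_{n=1}^N\ \sum_{H_n(w)=a}s_{f_n}(z_{n-1},w)+s_{H_N}(z_N,a).$$
It remains to show that the last term tends to $0$.

Since $H_N\to\mathrm{id}$, Hurwitz's theorem gives points $a_N\to a$ with $H_N(a_N)=a$ for large $N$. Fix $x\in\mathbb D\setminus\{a\}$. By (1),
$$0\le s_{H_N}(x,a)\le G(H_N(x),a)-G(x,a_N)\longrightarrow0.$$
By Harnack's inequality, $s_{H_N}(\cdot,a)\to0$ locally uniformly. As $z_N\to F(z)\in\mathbb D$, this proves (A). ∎

## 3. Tools for the maximality defect

### Poisson means

For $|z|<r<1$, let $P_ru(z)$ be the Poisson integral of $u$ over the circle of radius $r$. Put $\mathcal Pu=\lim_{r\to1}P_ru$ when the limit exists. The operator $\mathcal P$ is additive and monotone, and it fixes harmonic functions. For subharmonic $u$, the means $P_ru$ increase to the least harmonic majorant of $u$, or to $+\infty$. Hence
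$$m_f=\mathcal P\delta_f .$$

Call $u$ *negligible* if $\int_{\mathbb T}|u(r\zeta)|\,|d\zeta|\to0$ as $r\to1$. In that case $\mathcal Pu=0$. The following functions are negligible:

* $\log|B|$, for any Blaschke product $B$ [Ga, Ch. II, Thm. 2.4];
* bounded continuous functions with radial limit $0$ almost everywhere. This includes $q\circ f$ when $f$ is inner, $q\in C(\overline{\mathbb D})$ and $q|_{\mathbb T}=0$.

**Lemma 6.** *If $f\in\mathcal H$ is inner and $u\in C^2(\mathbb D)$ is subharmonic, then $\mathcal P(u\circ f)=(\mathcal Pu)\circ f$.*

*Proof.* The Poisson–Jensen formula and monotone convergence give
$$\mathcal Pu(z)=u(z)+\frac1{2\pi}\int_{\mathbb D}G(z,w)\,\Delta u(w)\,dA(w).$$
Apply this to $u\circ f$ and change variables:
$$\mathcal P(u\circ f)(z)=u(f(z))+\frac1{2\pi}\int_{\mathbb D}\Delta u(a)\sum_{f(w)=a}G(z,w)\,dA(a).$$
By (1) and Frostman's theorem, the sum equals $G(f(z),a)$ for almost every $a$. ∎

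### Comparison

The next two lemmas are versions of standard facts from [H2], [K] and [KR1]. We include proofs in the form needed here. Write $\mathcal C_k\uparrow\mathcal C$ if the multiplicity of each point in $\mathcal C_k$ is nondecreasing in $k$ and eventually equals its multiplicity in $\mathcal C$.

**Lemma 7.** *If $g_k,g\in\mathcal H$ and $\mathcal C(g_k)\uparrow\mathcal C(g)$, then $\lambda^*_{g_k}\downarrow\lambda_g^*$.*

*Proof.* By (M1), the sequence decreases and is bounded below by $\lambda_g^*$. Postcomposing with automorphisms, assume $M_{g_k}(0)=0$. A subsequence converges to a self-map $M$ with $\lambda_M=\lim\lambda_{g_k}^*\ge\lambda_g^*$. So $M$ is nonconstant, and $\mathcal C(M)\supseteq\mathcal C(g)$. By (M1), $\lambda_M\le\lambda_g^*$. ∎

Together with (M2), this shows that for every $g\in\mathcal H$ there are finite Blaschke products $b_k$ with
$$\mathcal C(b_k)\uparrow\mathcal C(g),\qquad \lambda_{b_k}\downarrow\lambda_g^*. \tag{4}$$

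**Lemma 8.** *Let $f\in\mathcal H$, and let $Z\subset\mathbb D$ have no accumulation point in $\mathbb D$. Suppose that $v:\mathbb D\to\mathbb R$ is continuous, is $C^2$ off $Z$, and satisfies*
$$\Delta v\ge4\lambda_f^2(e^{2v}-1)\quad\text{on }\mathbb D\setminus Z.$$
*Then $v\le\delta_f$.*

*Proof.* Put $\sigma=e^v\lambda_f$. Then $\Delta\log\sigma\ge4\sigma^2$ off the discrete set $Z'=Z\cup\mathcal C(f)$. Let $\mu$ be either $r/(r^2-|z|^2)$ on $r\mathbb D$, with $r<1$, or $\lambda_b$ on $\mathbb D$, where $b$ is a finite Blaschke product with $\mathcal C(b)\subseteq\mathcal C(f)$.

In both cases $u=\log^+(\sigma/\mu)$ extends continuously across $Z'$. At points outside $Z'$ where $u>0$, we have $\Delta u\ge4(\sigma^2-\mu^2)>0$. So $u$ is subharmonic off $Z'$. Isolated singularities of continuous subharmonic functions are removable, so $u$ is subharmonic throughout its domain.

In the first case $u$ vanishes near $|z|=r$, so $u\equiv0$. Letting $r\to1$ gives $\sigma\le\lambda$. In the second case it follows that $u\le\log(\lambda/\lambda_b)\to0$ at $\mathbb T$, so $\sigma\le\lambda_b$. By (4), $\sigma\le\lambda_f^*$. ∎

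Here is one consequence. Suppose that $f,g\in\mathcal H$ and that $\mathcal C(g)$ is obtained from $\mathcal C(f)$ by adding the zeros of a Blaschke product $B$, with multiplicity. Then
$$|B|\,\lambda_f^*\le\lambda_g^*\le\lambda_f^*. \tag{5}$$
The second inequality is (M1). For the first, apply Lemma 8 to $g$ and the smooth function $v=\log(|B|\lambda_f^*/\lambda_g)$, which satisfies
$$\Delta v=4(\lambda_f^*)^2-4\lambda_g^2\ge4\lambda_g^2(e^{2v}-1).$$

Part (a) of the next lemma is the idea behind the proof of [KMR, Thm. 1.3].

**Lemma 9.** *Let $f,g,g_k\in\mathcal H$.*

*(a) If $\lambda_g\le\lambda_f$, then $\delta_g\ge\delta_f$ and $m_g\ge m_f$.*

*(b) If $\lambda_{g_k}\downarrow\lambda_g$ pointwise, then $\mathcal C(g_k)\uparrow\mathcal C(g)$ and $m_{g_k}\uparrow m_g$.*

*Proof.* (a) Since $\delta_f\ge0$, equation (2) gives $\Delta\delta_f\ge4\lambda_g^2(e^{2\delta_f}-1)$. Apply Lemma 8.

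(b) Comparing orders of vanishing gives $\mathcal C(g_k)\subseteq\mathcal C(g_{k+1})\subseteq\mathcal C(g)$. We may normalize $g_k(0)=0$. A subsequence then converges to a map $\tilde g$ with $\lambda_{\tilde g}=\lambda_g$, and hence with $\mathcal C(\tilde g)=\mathcal C(g)$.

Let $c\in\mathcal C(g)$ have multiplicity $j$, and take a small closed disk about $c$ containing no other point of $\mathcal C(g)$. By Hurwitz's theorem, $g_k'$ has $j$ zeros in this disk for large $k$ in the subsequence. These zeros belong to $\mathcal C(g)$, so they all equal $c$. Hence $\mathcal C(g_k)\uparrow\mathcal C(g)$.

By Lemma 7 and part (a), $\delta_{g_k}\uparrow\delta_g$ off the discrete set $\mathcal C(g)$. Monotone convergence on each circle gives
$$m_g=\sup_r\sup_kP_r\delta_{g_k}=\sup_k\sup_rP_r\delta_{g_k}=\sup_km_{g_k}.\qquad∎$$

**Lemma 10.** *If $f\in\mathcal H$ is not inner, then $m_f\equiv\infty$.*

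*Proof.* Let $p=\mathcal P(|f|^2)-|f|^2$. Here $\mathcal P(|f|^2)$ is the Poisson integral of the boundary values of $|f|^2$. So $p$ is nonnegative and negligible, and $\Delta p=-4|f'|^2$. For $t>0$ put
$$v=t(1-|f|^2)^2-(2t+e^{2t})\,p.$$
Since $\Delta_w(1-|w|^2)^2=16|w|^2-8\ge-8$, we have $\Delta v\ge4e^{2t}|f'|^2$.

On the other hand, $v\le t(1-|f|^2)^2$, and $e^{2tx}-1\le xe^{2t}$ for $0\le x\le1$ by convexity. Therefore
$$4\lambda_f^2(e^{2v}-1)\le4e^{2t}|f'|^2\le\Delta v .$$
Lemma 8 gives $v\le\delta_f$, so
$$m_f(0)\ge\frac t{2\pi}\int_{\mathbb T}(1-|f(\zeta)|^2)^2\,|d\zeta| .$$
The integral is positive and $t$ is arbitrary. ∎

## 4. Proofs of (C), (D) and (B)

### The defect relation (C)

By Lemma 10 we may assume that $f$ is inner. Fix a finite nonempty set $A\subset\mathbb D$ and $0<\alpha<1$. Put $\beta=2-2\alpha$ and
$$U=\alpha\sum_{a\in A}G(\cdot,a),\qquad q=\sum_{a\in A}\big(1-|T_a|^\beta\big).$$
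The function $q$ is nonnegative, is continuous on $\overline{\mathbb D}$, and vanishes on $\mathbb T$. Off $A$,
$$-\Delta q=\beta^2\sum_{a\in A}|T_a|^{-2\alpha}|T_a'|^2>0 .$$

We claim that, for a sufficiently large constant $K$,
$$-K\Delta q\ge4\lambda^2\big(e^{2(U-Kq)}-1\big)\quad\text{on }\mathbb D\setminus A. \tag{6}$$
Choose $\rho<1$ such that $|T_a(w)|\ge1/2$ for all $a\in A$ and $\rho<|w|<1$. The ratio $\log(1/x)/(1-x^\beta)$ is bounded on $[1/2,1)$. So for large $K$ we have $U\le Kq$ on this annulus, and the right side of (6) is nonpositive there.

On $|w|\le\rho$, the right side of (6) is at most $4\lambda^2\prod_{a\in A}|T_a|^{-2\alpha}$. Since the points of $A$ are distinct, this is at most a constant times $-\Delta q$, with the constant independent of $K$. This proves (6).

Now put
$$v=\alpha\sum_{a\in A}s_f(\cdot,a)-K\,q\circ f .$$
This function is continuous on $\mathbb D$ and smooth off $f^{-1}(A)$. By (1), $v\le(U-Kq)\circ f$. Thus (6) gives, off $f^{-1}(A)$,
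$$\Delta v=-K\,|f'|^2\,(\Delta q)\circ f\ge4\lambda_f^2(e^{2v}-1).$$
By Lemma 8, $v\le\delta_f$. Since $q\circ f$ is negligible, applying $\mathcal P$ yields
$$\alpha\sum_{a\in A}s_f(\cdot,a)\le m_f .$$
Let $\alpha\to1$ and take the supremum over $A$. ∎

### The chain rule (D)

The Schwarz–Pick lemma gives $\lambda_{g\circ f}\le\lambda_f$. If $f$ is not inner, both sides of (D) are therefore infinite, by Lemmas 9(a) and 10. Assume that $f$ is inner.

*Step 1: $g=b$ is a finite Blaschke product.* By (M2),
$$\lambda_b=\lambda\,e^{q}\prod_{c\in\mathcal C(b)}|T_c|$$
for some $q\in C(\overline{\mathbb D})$ vanishing on $\mathbb T$. Let $B$ be the product of the Blaschke parts of the functions $T_c\circ f$, $c\in\mathcal C(b)$. Let $h=\sum_{c\in\mathcal C(b)}s_f(\cdot,c)$. Then
$$\lambda_{b\circ f}=\lambda_f\,e^{q\circ f}\,|B|\,e^{-h}.$$
In particular, $\mathcal C(b\circ f)$ is obtained from $\mathcal C(f)$ by adding the zeros of $B$, and
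$$\delta_{b\circ f}=\delta_f+h-q\circ f+\log\frac{\lambda^*_{b\circ f}}{|B|\,\lambda_f^*}.$$
By (5), the last term lies between $0$ and $-\log|B|$, so it is negligible. So is $q\circ f$. Applying $\mathcal P$ gives $m_{b\circ f}=m_f+h$.

*Step 2: general $g$.* Let $M=M_g$ and choose $b_k$ as in (4). Then $\lambda_{b_k\circ f}\downarrow\lambda_{M\circ f}$. Step 1, Lemma 9(b) and monotone convergence give
$$m_{M\circ f}=m_f+\sum_{c\in\mathcal C(g)}s_f(\cdot,c).$$
The maps $g\circ f$ and $M\circ f$ have the same critical multiset, so $\lambda^*_{g\circ f}=\lambda^*_{M\circ f}$. Hence
$$\delta_{g\circ f}=\delta_{M\circ f}+\delta_g\circ f .$$
Apply $\mathcal P$. By Lemma 6, $\mathcal P(\delta_g\circ f)=m_g\circ f$, and (D) follows. This proves Theorem 2. ∎

### Formula (B)

Apply (D) to $H_{n-1,N}=H_{n,N}\circ f_n$ at the point $z_{n-1}$, successively for $n=1,\dots,N$. Since $H_{0,N}=F_N$ and $m_{\mathrm{id}}=0$,
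$$m_{F_N}(z)=\sum_{n=1}^N\Big(m_{f_n}(z_{n-1})+\sum_{c\in\mathcal C(H_{n,N})}s_{f_n}(z_{n-1},c)\Big).$$
For each $n\ge0$, the Schwarz–Pick lemma and Lemma 5 give $\lambda_{H_{n,N}}\downarrow\lambda_{H_n}$ as $N\to\infty$. By Lemma 9(b), $\mathcal C(H_{n,N})\uparrow\mathcal C(H_n)$. The same lemma with $n=0$ gives $m_{F_N}\uparrow m_F$. Monotone convergence now yields (B), and Theorem 1 is proved. ∎

### The case of a Nevanlinna derivative

If $f$ is inner and $f'$ is in the Nevanlinna class, Ahern and Clark [AC] proved that $f'=BSO$, where $B$ is a Blaschke product, $S$ is singular inner and $O$ is outer.

**Proposition 11.** *In this situation, $m_f=-\log|S|$.*

*Proof.* Put $Q(z)=(1-|f(z)|^2)/(1-|z|^2)$. By the Schwarz–Pick lemma, $Q$ is bounded below by a positive constant. At almost every $\zeta\in\mathbb T$, the map $f$ has a finite angular derivative. At such points, Julia's lemma gives $Q(r\zeta)\le4|f'(\zeta)|$, and the Julia–Carathéodory theorem gives $Q(r\zeta)\to|f'(\zeta)|$. By dominated convergence, $\mathcal P(\log Q)=\log|O|$.

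Now
$$\delta_f=\log\frac{\lambda_f^*}{|B|\lambda}+\log Q-\log|O|-\log|S| .$$
By (5), applied to the pair $(\mathrm{id},f)$, the first term lies between $0$ and $-\log|B|$. Apply $\mathcal P$. ∎

**Examples.** Let $S_0(z)=\exp\big(-\frac{1+z}{1-z}\big)$. Since $S_0'=-2S_0/(1-z)^2$, Proposition 11 gives
$$m_{S_0}=-\log|S_0|=s_{S_0}(\cdot,0). \tag{7}$$
Likewise $m_{S_0^k}=k\,m_{S_0}$, although $w\mapsto w^k$ is maximal. So the sums over critical points in (B) and (D) cannot be omitted.

There are maximal Blaschke products $M$ whose critical sets violate the Blaschke condition [K]. For these, (D) gives $m_{S_0\circ M}=m_{S_0}\circ M$, which is finite and positive. The derivative of $S_0\circ M$ is not in the Nevanlinna class. Thus the finite case of Theorem 2 extends beyond the setting of [AC].

## 5. Proof of Theorem 4

### Necessity

By Rouché's theorem, $a\mapsto\sum_{F(w)=a}G(0,w)$ is lower semicontinuous on $\mathbb D\setminus\{F(0)\}$. By (1), $s_F(0,\cdot)$ is upper semicontinuous there. Hence $E(F)=\{a:s_F(0,a)>0\}$ is an $F_\sigma$ set. It is polar when $F$ is inner, by Frostman's theorem. If $m_F<\infty$, it is at most countable by (C).

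### The building blocks

Let $L\subset\mathbb D$ be compact and polar. Then $\mathbb D\setminus L$ is connected, and $L$ is removable for bounded harmonic functions [Ra, §3.6]. We recall why a universal covering map $\pi:\mathbb D\to\mathbb D\setminus L$ satisfies
$$E(\pi)=L. \tag{8}$$
Points of $L$ are omitted, so they are exceptional. If $a\notin L$, then $s_\pi(\cdot,a)$ is invariant under the deck group, by (1). It descends to a harmonic function $h$ on $\mathbb D\setminus L$ with $0\le h\le G(\cdot,a)$. This function is bounded near $L$, so it extends harmonically to $\mathbb D$. It tends to $0$ at $\mathbb T$, and hence vanishes.

For $0<\varepsilon<1$ let
$$X(\varepsilon)=\{H\in\mathcal H:\ H(0)=0,\ H'(0)\in[1-\varepsilon,1]\}.$$
These sets are compact in the topology of locally uniform convergence. By the Schwarz lemma and compactness, they shrink to $\{\mathrm{id}\}$ as $\varepsilon\to0$. Also $X(\varepsilon)\circ X(\varepsilon')\subseteq X(\varepsilon+\varepsilon')$ when $\varepsilon+\varepsilon'<1$.

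We will alternate covering maps with Blaschke products of degree two. The sets omitted by the covering maps will lie near $\mathbb T$, which ensures convergence, and the tails will carry these sets onto prescribed pieces of $E$. Each tail depends on all later choices, so we make the choices simultaneously, by compactness.

### Choice of parameters

If $E=\emptyset$, take $F=\mathrm{id}$. Otherwise write $E=\bigcup_{n\ge1}K_n$ with each $K_n$ nonempty, compact and polar. If $E$ is at most countable, take the $K_n$ to be singletons, allowing repetitions. Choose $0<r_n<R_n<1$ with $K_n\subset r_n\mathbb D$.

Choose $\varepsilon_0,\varepsilon_1,\ldots\in(0,1)$ with $\varepsilon_n\le\varepsilon_{n-1}/3$, so small that
$$|J(z)-z|<R_n-r_n\qquad\text{for } |z|=R_n,\ J\in X(\varepsilon_{n-1}).$$
For such $J$ and $a\in r_n\mathbb D$, Rouché's theorem shows that $J-a$ has exactly one zero $\psi_J(a)$ in $R_n\mathbb D$, counting multiplicity. The map $\psi_J:r_n\mathbb D\to R_n\mathbb D$ is univalent. It depends continuously on $J$, because
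$$\psi_J(a)=\frac1{2\pi i}\int_{|z|=R_n}\frac{zJ'(z)}{J(z)-a}\,dz .$$

Put $\rho_n=1-\varepsilon_{n-1}/3$. Choose $t_n\in(\rho_n,1)$ so close to $1$ that $|T_{t_n}|>\rho_n$ on $R_n\overline{\mathbb D}$. Let $b_n(z)=z\,T_{t_n}(z)$. Since $b_n'(0)=t_n$ and $T_{t_n}$ is an involution,
$$b_n\in X(\varepsilon_{n-1}/3),\qquad b_n\circ T_{t_n}=b_n .$$

### One step of the construction

Given $H\in X(\varepsilon_n)$, define
$$J=H\circ b_n\in X(2\varepsilon_{n-1}/3),\qquad L=T_{t_n}(\psi_J(K_n)).$$
The set $L$ is compact and polar, and it lies in $\{\rho_n<|z|<1\}$. Since $J\circ T_{t_n}\circ\psi_J=\mathrm{id}$ on $r_n\mathbb D$,
$$J(L)=K_n\qquad\text{and}\qquad J'\ne0\text{ on }L. \tag{9}$$

Let $\pi:\mathbb D\to\mathbb D\setminus L$ be the universal covering map with $\pi(0)=0$ and $\pi'(0)>0$. It has an inverse branch on $\rho_n\mathbb D$ fixing $0$, so the Schwarz lemma gives $\pi'(0)\ge\rho_n$. We therefore obtain a map
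$$\Phi_n:X(\varepsilon_n)\to X(\varepsilon_{n-1}),\qquad \Phi_n(H)=H\circ b_n\circ\pi .$$

*The map $\Phi_n$ is continuous.* Let $H^k\to H$, with associated sets $L^k$ and coverings $\pi^k$. Then $L^k\to L$ in the Hausdorff metric. It suffices to show that any subsequential limit $\tilde\pi$ of $(\pi^k)$ equals $\pi$. Such a limit belongs to $X(\varepsilon_{n-1}/3)$, and it omits $L$ by Hurwitz's theorem.

Let $V$ be an open disk with $\overline V\subset\mathbb D\setminus L$, and suppose that $\tilde\pi(x)\in V$. For large $k$ in the subsequence, $\pi^k$ has an inverse branch $V\to\mathbb D$ sending $\pi^k(x)$ to $x$. A subsequential limit of these branches is a holomorphic map $\chi:V\to\mathbb D$ with $\chi(\tilde\pi(x))=x$ and $\tilde\pi\circ\chi=\mathrm{id}$.

The connected set
$$\chi(V)=\{y\in\tilde\pi^{-1}(V):\chi(\tilde\pi(y))=y\}$$
is open and closed in $\tilde\pi^{-1}(V)$, so it is the component containing $x$. Thus every component of $\tilde\pi^{-1}(V)$ is mapped conformally onto $V$. Hence $\tilde\pi$ is a covering map of the connected domain $\mathbb D\setminus L$, and the normalization forces $\tilde\pi=\pi$.

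### Passing to the limit

For each $N$, consider the sequences $(H_n)_{n\ge0}$ in the compact space $\prod_{n\ge0}X(\varepsilon_n)$ that satisfy $H_{n-1}=\Phi_n(H_n)$ for $1\le n\le N$. They form a nonempty closed set, and these sets decrease with $N$. Hence some sequence satisfies the relations for all $n$. Let $J_n,L_n,\pi_n$ be the objects associated with $H_n$, so that
$$J_n=H_n\circ b_n,\qquad H_{n-1}=J_n\circ\pi_n .$$

Put $F=H_0$, $W_0=\mathrm{id}$ and $W_n=b_n\circ\pi_n\circ W_{n-1}$. The forward iterates of the sequence
$$\pi_1,\ b_1,\ \pi_2,\ b_2,\ \dots$$
are the maps $\pi_n\circ W_{n-1}$ and $W_n$. They satisfy
$$F=J_n\circ(\pi_n\circ W_{n-1})=H_n\circ W_n .$$
By the Schwarz lemma, their moduli at $z$ are at most $|z|$. Since $J_n\to\mathrm{id}$ and $H_n\to\mathrm{id}$ locally uniformly, the forward iterates converge locally uniformly to $F$. So (S) holds, and the tails are the maps $J_n$ and $H_n$.

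We have $E(b_n)=\emptyset$. Corollary 3, (8) and (9) give
$$E(F)=\bigcup_nJ_n(L_n)=\bigcup_nK_n=E .$$
Since $E\ne\mathbb D$, the function $F$ is inner. This proves part 1.

If $E$ is at most countable, then each $L_n$ is a singleton $\{l_n\}$. The map $S_0$ is a universal covering of $\mathbb D\setminus\{0\}$, so $\pi_n=T_{l_n}\circ S_0\circ\tau_n$ for an automorphism $\tau_n$ of $\mathbb D$. By (7), (3) and (D),
$$m_{\pi_n}=s_{\pi_n}(\cdot,l_n)=G(\pi_n(\cdot),l_n).$$
Moreover, $m_{b_n}=0$, and $l_n$ is not a critical point of $J_n$, by (9). Formulas (A) and (B) therefore give
$$\sum_{a\in\mathbb D}s_F(z,a)=\sum_{n\ge1}G\big(\pi_n(W_{n-1}(z)),l_n\big)=m_F(z).$$
At $z=0$, the middle sum is
$$\sum_n\log\frac1{|l_n|}\le\sum_n\log\frac1{\rho_n}<\infty .$$
This proves part 2. ∎
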